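\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{problem}{Rohlin's Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\rlim}[1]{\mathop{\mathcal{R}\text{-}\mathrm{lim}}_{#1}}

\title{Almost mixing of all orders follows from Cauchy--Schwarz and Ramsey}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bergelson and Zelada showed that a measure preserving action of a countable abelian group is strongly mixing exactly when it is ``almost'' mixing of all orders, in a sense expressed by $\mathcal R$-limits and $\tilde\Sigma_\ell^*$ sets. We give a short elementary proof of their complete theorem. Both directions come from one observation: a set cannot be strongly correlated with every member of a long list of nearly pairwise independent sets. The only tools are the Cauchy--Schwarz inequality and Ramsey's theorem. No couplings, weak compactness, ultrafilters or spectral theory are needed.
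\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, a \emph{measure preserving system} $(X,\mathcal A,\mu,(T_g)_{g\in G})$ consists of a separable probability space and a measure preserving action on it of a countable abelian group $(G,+)$. We write $g_k\to\infty$ if each finite subset of $G$ contains $g_k$ for only finitely many $k$. For $\epsilon>0$ and $A_0,\dots,A_\ell\in\mathcal A$, put
\[
R_\epsilon(A_0,\dots,A_\ell)=\Big\{(g_1,\dots,g_\ell)\in G^\ell \,\Big|\,
\big|\mu(A_0\cap T_{g_1}A_1\cap\dots\cap T_{g_\ell}A_\ell)-\prod_{j=0}^\ell\mu(A_j)\big|<\epsilon\Big\}.
\]
The system is \emph{strongly mixing} if every set $R_\epsilon(A_0,A_1)$ is cofinite in $G$. Our purpose is to give a simple proof of a theorem of Bergelson and Zelada \cite{BZ}, which describes what strong mixing forces on the sets $R_\epsilon(A_0,\dots,A_\ell)$ when $\ell\geq2$. Behind their theorem lies a question first raised, for $G=\Z$, in \cite{Rohlin}.

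\begin{problem}
In a strongly mixing system, must $R_\epsilon(A_0,\dots,A_\ell)$ contain every tuple $(g_1,\dots,g_\ell)$ for which all the $g_j$ and all the $g_j-g_i$, $i\neq j$, lie outside a sufficiently large finite set?
\end{problem}

For $G=\Z$ an affirmative answer was recently announced in \cite{OpenAI}; we make no use of it. For $G=\Z^2$ the answer is negative, by an example of Ledrappier \cite{Led}. Arenas-Carmona, Berend and Bergelson \cite{ABB} found that the exceptional tuples in that example are very sparse, and Bergelson and Zelada then showed that a form of sparseness holds in every strongly mixing system. To state their result we recall their terminology.

For $S\subseteq\N$, let $S^{(m)}$ be the collection of subsets of $S$ with $m$ elements. A sequence $(\mathbf g_k)_{k\in\N}=(g_{k,1},\dots,g_{k,m})_{k\in\N}$ in $G^m$ has associated sums
\[
g_\alpha=g_{k_1,1}+\dots+g_{k_m,m},\qquad \alpha=\{k_1<\dots<k_m\}\in\N^{(m)}.
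\]

\begin{defn}
Let $(\mathbf g^{(j)}_k)_{k\in\N}=(g^{(j)}_{k,1},\dots,g^{(j)}_{k,m})_{k\in\N}$, $1\le j\le d$, be sequences in $G^m$.
\begin{enumerate}
\item They are \textbf{non-degenerated} if $g^{(j)}_{k,t}\to\infty$ as $k\to\infty$ for all $j$ and $t$. They are \textbf{essentially distinct} if $g^{(j)}_{k,t}-g^{(i)}_{k,t}\to\infty$ for all $i\ne j$ and all $t$.
\item When both conditions hold, $\{(g^{(1)}_\alpha,\dots,g^{(d)}_\alpha)\,|\,\alpha\in\N^{(m)}\}$ is called a \textbf{$\tilde\Sigma_m$ set} in $G^d$. A subset of $G^d$ is \textbf{$\tilde\Sigma_m^*$} if it meets all $\tilde\Sigma_m$ sets. For $d=1$ one writes $\Sigma_m$ and $\Sigma_m^*$.
\end{enumerate}
\end{defn}

\begin{defn}
Let $S\subseteq\N$ be infinite and let $x$ and $x_\alpha$, $\alpha\in\N^{(m)}$, be real numbers. The notation $\rlim{\alpha\in S^{(m)}}x_\alpha=x$ means that, for each $\epsilon>0$, we have $|x_\alpha-x|<\epsilon$ for all $\alpha\in S^{(m)}$ with $\min\alpha$ large enough.
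\end{defn}

For fixed $S$, these limits respect sums and products, just as ordinary limits do. Here is the main theorem of \cite{BZ} (Theorem 3.1 there).\footnote{Our numbering and our description of the proofs in \cite{BZ} follow the arXiv version of October 2020.}

\begin{thm}[Bergelson--Zelada]\label{main}
For every measure preserving system $(X,\mathcal A,\mu,(T_g)_{g\in G})$ and every $\ell\in\N$, the four conditions below are equivalent.
\begin{enumerate}[(i)]
\item The system is strongly mixing.
\item Whenever $(\mathbf g_k^{(1)})_{k\in\N},\dots,(\mathbf g_k^{(\ell)})_{k\in\N}$ are non-degenerated, essentially distinct sequences in $G^\ell$, some infinite set $S\subseteq\N$ satisfies, for all $A_0,\dots,A_\ell\in\mathcal A$,
\begin{equation}\label{rlimit}
\rlim{\alpha\in S^{(\ell)}}\mu\big(A_0\cap T_{g^{(1)}_\alpha}A_1\cap\dots\cap T_{g^{(\ell)}_\alpha}A_\ell\big)=\prod_{j=0}^\ell\mu(A_j).
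\end{equation}
\item All the sets $R_\epsilon(A_0,\dots,A_\ell)$ are $\tilde\Sigma_\ell^*$ in $G^\ell$.
\item All the sets $R_\epsilon(A_0,A_1)$ are $\Sigma_\ell^*$ in $G$.
\end{enumerate}
\end{thm}

The proof in \cite{BZ} treats the two substantial implications by different methods. For (i)$\implies$(ii) it passes to a topological model, extracts limits in a compact space of couplings, converts an $\mathcal R$-limit into an iterated limit, and identifies the limiting coupling by means of conditional expectation and mixing of a product system. For (iv)$\implies$(i) it uses Bochner's theorem and iterated weak limits in the $L^2$ space of a spectral measure. More recently, Farhangi, Moreira and Zelada \cite[\S3.3.3]{FMZ} have placed the equivalence of (i) and (iv) in a framework of ultrafilter limits and normal operators.

We derive both implications from a single inequality about finitely many sets, Lemma \ref{cs}. For (i)$\implies$(ii), we give the first index of $\alpha$ finitely many values and take the other indices far out. By induction the resulting sets $\bigcap_{j\ge1}T_{g_\alpha^{(j)}}A_j$ are nearly pairwise independent, so one of them is nearly independent of $A_0$. For (iv)$\implies$(i), the same lemma halves the number of summands, and repeated halving ends at the definition of strong mixing.

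The ingredients have a long history. Lemma \ref{cs} is a standard finite form of Bessel's inequality. It is the mechanism behind R\'enyi's criterion for mixing sequences of sets \cite{Renyi}, the Blum--Hanson theorem \cite{BH}, and the van der Corput trick used to prove weak mixing of all orders (\cite[Theorem 4.11]{Fur}, \cite{PET}). Tserunyan \cite{Tse} isolates its role, together with a Ramsey property, in van der Corput lemmas along filters. A variant of the trick was introduced for strongly mixing systems in \cite{BZpoly} (see the account in \cite[\S1.1]{FMZ}), so we claim no priority for using such an argument in this setting. From \cite{BZ} we keep the diagonal use of Ramsey's theorem, the induction that splits off the first summand, and the easy implications (ii)$\implies$(iii)$\implies$(iv). The halving step is close in spirit to the characterizations of strong mixing by difference sets \cite{KY} and by iterated difference sets \cite[Theorem 1.11]{BZdiff}. What this note contributes is the reduction of the whole theorem to these elementary steps.

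Section 2 contains the two lemmas we need, with proofs. Theorem \ref{main} is proved in Section 3.

\begin{rem}
Separability means that there is a countable $\mathcal D\subseteq\mathcal A$ with $\inf_{D\in\mathcal D}\mu(A\triangle D)=0$ for each $A\in\mathcal A$. Nothing else is required of the space. If $G$ is finite, there are no non-degenerated sequences and (i)--(iv) hold trivially, so from now on $G$ is infinite.
\end{rem}

\section{Two auxiliary facts about covariances and $\tilde\Sigma_m^*$ sets}

For $A,B\in\mathcal A$ write $\cov(A,B)=\mu(A\cap B)-\mu(A)\mu(B)$. This is the inner product of $1_A-\mu(A)$ and $1_B-\mu(B)$ in $L^2(\mu)$.

\begin{lem}\label{cs}
Let $\epsilon>0$ and $N\geq\epsilon^{-2}$. Suppose that $B_1,\dots,B_N\in\mathcal A$ satisfy $|\cov(B_i,B_j)|<\epsilon^2$ for all $i<j$. Then for each $A\in\mathcal A$ there is an $i$ with $|\cov(A,B_i)|<\epsilon$.
\end{lem}

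\begin{proof}
Put $u=1_A-\mu(A)$ and $v_i=\pm(1_{B_i}-\mu(B_i))$, with the signs chosen so that $\langle u,v_i\rangle=|\cov(A,B_i)|$. All these functions have squared norm at most $1/4$. By the Cauchy--Schwarz inequality,
\[
\Big(\frac1N\sum_{i=1}^N|\cov(A,B_i)|\Big)^2
\le\|u\|^2\cdot\frac1{N^2}\sum_{i,j=1}^N\langle v_i,v_j\rangle
\le\frac14\Big(\frac1N+\epsilon^2\Big)<\epsilon^2.\qedhere
\]
\end{proof}

The second lemma rests on Ramsey's theorem \cite{Ramsey}: \emph{if $P\subseteq\N$ is infinite and $P^{(m)}$ is colored with two colors, then $Q^{(m)}$ is monochromatic for some infinite $Q\subseteq P$.}

\begin{lem}\label{ramsey}
Let $E_1,E_2,\ldots\subseteq G^d$ be $\tilde\Sigma_m^*$ sets, and let $(\mathbf g^{(j)}_k)_{k\in\N}$, $1\le j\le d$, be non-degenerated, essentially distinct sequences in $G^m$. There is an infinite set $S=\{s_1<s_2<\cdots\}\subseteq\N$ such that, for every $n$,
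\[
(g^{(1)}_\alpha,\dots,g^{(d)}_\alpha)\in E_n\quad\text{for all }\alpha\in S^{(m)}\text{ with }\min\alpha\ge s_n .
\]
\end{lem}

\begin{proof}
Call $\alpha$ \emph{$n$-good} if $(g^{(1)}_\alpha,\dots,g^{(d)}_\alpha)\in E_n$. For every infinite $Q\subseteq\N$, the subsequences indexed by $Q$ generate a $\tilde\Sigma_m$ set, so $Q^{(m)}$ has an $n$-good member. Ramsey's theorem therefore yields infinite sets $P_1\supseteq P_2\supseteq\cdots$ such that all members of $P_n^{(m)}$ are $n$-good. Choose $s_1<s_2<\cdots$ with $s_n\in P_n$.
\end{proof}

\section{Strong mixing is equivalent to ``almost'' mixing of each order}

We now prove Theorem \ref{main}. Since $\ell$ will vary, we attach it as a subscript to conditions (ii)--(iv). A subset of $G$ is $\Sigma_1^*$ precisely when it is cofinite, so (iii)$_1$ and (iv)$_1$ are both restatements of (i).

\begin{proof}[Proof of Theorem \ref{main}]
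\textbf{(i)$\implies$(ii).} Assume (i), so that (iii)$_1$ holds. The next two steps give (ii)$_\ell$ for all $\ell$ by induction.

\smallskip
\emph{Step 1: \textup{(iii)}$_\ell$ implies \textup{(ii)}$_\ell$.}
Apply Lemma \ref{ramsey} to the given sequences and the countably many sets $R_{1/n}(D_0,\dots,D_\ell)$, where $n\in\N$ and $D_j\in\mathcal D$. The resulting $S$ satisfies \eqref{rlimit} for sets from $\mathcal D$. Replacing each $D_j$ by $A_j\in\mathcal A$ changes both the measure and the product in \eqref{rlimit} by at most $\sum_j\mu(A_j\triangle D_j)$, uniformly in $\alpha$. Hence \eqref{rlimit} holds for all $A_0,\dots,A_\ell\in\mathcal A$.

\smallskip
\emph{Step 2: for $\ell\ge2$, \textup{(ii)}$_{\ell-1}$ implies \textup{(iii)}$_\ell$.}
Fix $\epsilon>0$, sets $A_0,\dots,A_\ell\in\mathcal A$, and non-degenerated, essentially distinct sequences $(\mathbf g^{(j)}_k)_{k\in\N}$, $1\le j\le \ell$, in $G^\ell$. We shall find an $\alpha\in\N^{(\ell)}$ with $(g_\alpha^{(1)},\dots,g_\alpha^{(\ell)})\in R_{2\epsilon}(A_0,\dots,A_\ell)$. Put $a=\prod_{j=1}^\ell\mu(A_j)$. For $k\in\N$ and $\beta=\{k_2<\dots<k_\ell\}$, define
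\[
A_{j,k}=T_{g^{(j)}_{k,1}}A_j,\qquad
h^{(j)}_\beta=g^{(j)}_{k_2,2}+\dots+g^{(j)}_{k_\ell,\ell},\qquad
B_{k,\beta}=\bigcap_{j=1}^\ell T_{h^{(j)}_\beta}A_{j,k}.
\]
The $\ell-1$ sequences $(g^{(j)}_{k,2}-g^{(1)}_{k,2},\dots,g^{(j)}_{k,\ell}-g^{(1)}_{k,\ell})_{k\in\N}$, $2\le j\le\ell$, are non-degenerated and essentially distinct in $G^{\ell-1}$, and their sums are $h^{(j)}_\beta-h^{(1)}_\beta$. By (ii)$_{\ell-1}$ and the invariance of $\mu$ under $T_{h_\beta^{(1)}}$, there is an infinite $S\subseteq\N$ such that
\[
\rlim{\beta\in S^{(\ell-1)}}\mu\Big(\bigcap_{j=1}^\ell T_{h^{(j)}_\beta}C_j\Big)=\prod_{j=1}^\ell\mu(C_j)
\qquad\text{for all }C_1,\dots,C_\ell\in\mathcal A.
\]
The choice $C_j=A_{j,k}$ makes this intersection $B_{k,\beta}$, and the choice $C_j=A_{j,k}\cap A_{j,k'}$ makes it $B_{k,\beta}\cap B_{k',\beta}$. So for all $k,k'\in\N$,
\begin{equation}\label{key}
\rlim{\beta\in S^{(\ell-1)}}\mu(B_{k,\beta})=a,\qquad
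\rlim{\beta\in S^{(\ell-1)}}\cov(B_{k,\beta},B_{k',\beta})=\prod_{j=1}^\ell\mu(A_{j,k}\cap A_{j,k'})-a^2 .
\end{equation}
For fixed $k$, strong mixing gives $\mu(A_{j,k}\cap A_{j,k'})\to\mu(A_j)^2$ as $k'\to\infty$, so the last expression in \eqref{key} tends to $0$. Choosing elements one at a time, we obtain a finite set $F\subseteq\N$ with $|F|\ge\epsilon^{-2}$ such that this expression has absolute value less than $\epsilon^2$ for all $k<k'$ in $F$. By \eqref{key}, any $\beta\in S^{(\ell-1)}$ with $\min\beta$ large enough satisfies $\min\beta>\max F$ and
\[
|\mu(B_{k,\beta})-a|<\epsilon\quad(k\in F),\qquad
|\cov(B_{k,\beta},B_{k',\beta})|<\epsilon^2\quad(k<k'\text{ in }F).
\]
Fix such a $\beta$. Lemma \ref{cs} provides $k\in F$ with $|\cov(A_0,B_{k,\beta})|<\epsilon$, and then
\[
|\mu(A_0\cap B_{k,\beta})-\mu(A_0)\,a|<2\epsilon .
\]
For $\alpha=\{k\}\cup\beta$ we have $B_{k,\beta}=\bigcap_{j=1}^\ell T_{g^{(j)}_\alpha}A_j$, so this $\alpha$ is as required.

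\medskip
\textbf{(ii)$\implies$(iii).} By \eqref{rlimit}, every $\tilde\Sigma_\ell$ set in $G^\ell$ has a point in $R_\epsilon(A_0,\dots,A_\ell)$.

\medskip
\textbf{(iii)$\implies$(iv).} Let $(\mathbf g^{(1)}_k)_{k\in\N}$ be non-degenerated in $G^\ell$, and let $K_1\subseteq K_2\subseteq\cdots$ be finite sets with union $G$. For $j=2,\dots,\ell$ in turn, choose each $g^{(j)}_{k,t}$ outside the finite set $K_k\cup\bigcup_{i<j}(g^{(i)}_{k,t}+K_k)$. The $\ell$ sequences so obtained are non-degenerated and essentially distinct. By (iii), some $(g^{(1)}_\alpha,\dots,g^{(\ell)}_\alpha)$ lies in $R_\epsilon(A_0,A_1,X,\dots,X)$, which means that $g^{(1)}_\alpha\in R_\epsilon(A_0,A_1)$.

\medskip
\textbf{(iv)$\implies$(i).} First, (iv)$_m$ implies (iv)$_{m+1}$, because every $\Sigma_{m+1}$ set contains a $\Sigma_m$ set. Indeed, if $(g_{k,1},\dots,g_{k,m+1})_{k\in\N}$ generates the former, then $(g_{1,1}+g_{k+1,2},\,g_{k+1,3},\dots,g_{k+1,m+1})_{k\in\N}$ generates such a subset.

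Next, (iv)$_{2m}$ implies (iv)$_m$. Let $A,B\in\mathcal A$, let $\epsilon>0$, and let $(\mathbf g_k)_{k\in\N}$ be non-degenerated in $G^m$. For $\alpha,\alpha'\in\N^{(m)}$ write $\alpha<\alpha'$ if $\max\alpha<\min\alpha'$. The sequence $(-\mathbf g_k,\mathbf g_k)_{k\in\N}$ is non-degenerated in $G^{2m}$, and for $\alpha<\alpha'$ its sum at $\alpha\cup\alpha'$ is $g_{\alpha'}-g_\alpha$. Apply Lemma \ref{ramsey} to this sequence, with every $E_n$ equal to the $\Sigma_{2m}^*$ set $R_{\epsilon^2}(B,B)$. We obtain an infinite $S$ such that
\[
|\cov(T_{g_\alpha}B,T_{g_{\alpha'}}B)|=|\cov(B,T_{g_{\alpha'}-g_\alpha}B)|<\epsilon^2
\qquad\text{for all }\alpha<\alpha'\text{ in }S^{(m)}.
\]
Take $\alpha_1<\dots<\alpha_N$ in $S^{(m)}$ with $N\ge\epsilon^{-2}$. By Lemma \ref{cs}, applied to the sets $T_{g_{\alpha_i}}B$, some $g_{\alpha_i}$ lies in $R_\epsilon(A,B)$. This proves (iv)$_m$.

Since $\ell\le 2^\ell$, these two facts give
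\[
\text{(iv)}_\ell\implies\text{(iv)}_{2^\ell}\implies\text{(iv)}_{2^{\ell-1}}\implies\cdots\implies\text{(iv)}_1,
\]
and (iv)$_1$ is (i).
\end{proof}

\end{document}
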